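# Locally Constant Functions on a Tree of Segments

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

> Hart and Kunen built a nontrivial first countable uniform Eberlein compact space on which every continuous function that is locally constant on a dense set is constant. We give a short proof of their theorem. Starting from the Cantor fan, we repeatedly attach segments at points supplied by the Intermediate Value Theorem. Other choices of the attaching points give their two companion theorems, on spaces where every continuous real-valued function is locally constant on a dense set.

## §0. Introduction.

For a continuous map $f$ from a compact Hausdorff space $X$ to a Hausdorff space $M$, write $\Omega_f$ for the set of points having a neighborhood on which $f$ is constant. Let $E_0(X,M)=\{f\in C(X,M):\Omega_f\text{ is dense in }X\}$. We omit $M$ when $M=\mathbb R$. A *uniform Eberlein compact* is a space homeomorphic to a weakly compact subset of a Hilbert space.

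The Cantor function shows that $E_0(X)$ can contain nonconstant functions even when $X$ is connected. M. E. Rudin and W. Rudin [3] proved that $E_0(X)$ is dense in $C(X)$ whenever $X$ is locally connected. They also found a nontrivial $X$ for which $E_0(X)$ consists of the constants alone. Their space is not first countable, and Hart and Kunen [2, Theorem 2.5 and Lemma 2.15] improved on it as follows.

**0.1. Theorem.** *There is a first countable uniform Eberlein compact $F$, with more than one point, such that for every Hausdorff space $M$, all members of $E_0(F,M)$ are constant.*

The proof in [2] attaches disks along Cantor sets. It needs a binary tree argument to choose Cantor sets continuously in a parameter, a product structure on the attaching sets, an induction to keep certain preimages nowhere dense, and a final argument with convergent sequences of pairs. The proof below needs none of these.

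Our space is the closure of a union of line segments. Each segment carries a real label $c$, and every nonempty open set meets segments with different labels. If $f$ is nonconstant on one segment, then for an interval of constants $b$, the equation $f=c+b$ has a solution on every nearby segment. We attach new segments along a Cantor set of such solutions. For all but countably many $b$, the equation persists on everything built above that Cantor set. This gives an open set missing $\Omega_f$.

The use of this equation is what is new here. The idea of attaching new directions along Cantor sets is from [3]. The tree of orthogonal directions in Hilbert space, and the use of disjoint attaching sets to get first countability, are from [2, §2]. We also adapt two observations which serve a different example in [2, Lemmas 4.9 and 4.11]: a continuous function ignores all but countably many branches, and the projection to the base is nowhere locally constant if the attaching sets are perfect and project 1-1.

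In §1 we choose the attaching points, and in §2 we prove Theorem 0.1. These two sections use only textbook facts. In §3, which is not needed for Theorem 0.1, we get the other two examples of [2] from the same construction.

## §1. Graphs over Cantor Sets.

Let $I=[0,1]$ and $\mathfrak c=2^{\aleph_0}$. A *Cantor set* is a homeomorphic copy of $2^\omega$. For a Cantor set $P$, let $\mathcal G(P)$ be the set of $g\in C(P\times I)$ such that $g(c,0)\,g(c,r)<0$ for some $(c,r)\in P\times I$.

**1.1. Lemma.** *There are pairwise disjoint Cantor sets $P_g\subseteq P$ and continuous maps $\varphi_g:P_g\to(0,1]$, for $g\in\mathcal G(P)$, such that $g(c,\varphi_g(c))=0$ for all $c\in P_g$.*

**Proof.** Identify $P$ with $2^\omega\times2^\omega$. For each $g$, the set of $c$ such that $g(c,0)\,g(c,r)<0$ for some $r$ is open and nonempty, so it contains a nonempty clopen box $A_g\times B_g$. Since $|\mathcal G(P)|\le\mathfrak c=|A_g|$, transfinite recursion gives distinct points $a_g\in A_g$. The Cantor sets $D_g=\{a_g\}\times B_g$ are then pairwise disjoint.

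Fix $g$. For $c\in D_g$, the function $g(c,\cdot)$ has a zero by the Intermediate Value Theorem. Let $\varphi(c)>0$ be its least zero. For rational $q$, the set $\{c\in D_g:\varphi(c)\le q\}$ is closed, being the projection of the compact set $\{(c,r)\in D_g\times I: r\le q,\ g(c,r)=0\}$. The boundaries of these sets in $D_g$ are closed and nowhere dense, and $\varphi$ is continuous at each point lying on none of them. Such points form a dense $G_\delta$ in $D_g$, which contains a Cantor set $P_g$. Let $\varphi_g=\varphi\upharpoonright P_g$. ∎

## §2. Making $E_0(X)$ Trivial.

A *tree* is a nonempty set $T$ of finite sequences closed under initial segments. We write $()$ for the empty sequence, $lh(s)$ for the length of $s$, $s\alpha$ for $s$ followed by $\alpha$, and $u\supseteq t$ when $u$ extends or equals $t$. Fix a separable real Hilbert space $\mathbb B_0$. For Theorem 0.1, it will be $\mathbb R$.

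**2.1. Definition.** A *scheme* consists of a tree $T$, nonempty norm compact sets $P_s\subseteq\mathbb B_0$ for $s\in T$, and continuous maps $\varphi_t:P_t\to(0,1]$ for $t\in T\setminus\{()\}$. We require that for each $s$, the graphs of the maps $\varphi_{s\alpha}$ be pairwise disjoint subsets of $P_s\times I$.

Given a scheme, let $e_s$, for $s\in T$, be the unit vectors of $\ell^2(T)$. Define continuous maps $\gamma_s:P_s\times I\to\mathbb B_0\oplus\ell^2(T)$ by
$$
\gamma_{()}(c,r)=r\,(c+e_{()}),\qquad
\gamma_t(c,r)=\gamma_s(c,\varphi_t(c))+2^{-lh(t)}\,r\,e_t\quad\text{for }t=s\alpha .
$$
Let $S$ be the union of their ranges. The *space of the scheme* is the weak closure $X$ of $S$, with the weak topology. For $t\ne()$, let
$$
K_t=\gamma_t(P_t\times\{0\}),\qquad U_t=\{x\in X:x\cdot e_t\ne0\}.
$$

Thus $S$ is the union of the *segments* $\gamma_s(\{c\}\times I)$. Those with $s=()$ start at $0$, and every other one starts on a segment of the preceding level. Each $U_t$ is open and nonempty, and $S\cap U_t$ is dense in $U_t$. For $t\ne()$, the formulas show:

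**(A)** If $\gamma_u(c,r)\in U_t$, then $u\supseteq t$.

**(B)** If $u\supseteq t$, then $\gamma_u(c,r)-\gamma_t(c,0)$ is a linear combination of vectors $e_v$ with $v\supseteq t$.

For $n\ge1$, let $\pi_n$ be the orthogonal projection onto the closed span of $\mathbb B_0$ and the $e_s$ with $lh(s)<n$.

**2.2. Lemma.** *The space $X$ of a scheme is a first countable uniform Eberlein compact.*

**Proof.** Since $\|\gamma_s(c,r)\|\le\|c\|+2$ and $P_s\subseteq P_{()}$, the set $S$ is bounded. So $X$ is weakly compact.

Let $t=s\alpha$ have length $n$. By (A) and (B), $\pi_n$ maps $S\cap U_t$ into the compact set $K_t$, so $\pi_n(U_t)\subseteq K_t$. Also, the sets $K_t$ with $lh(t)=n$ are pairwise disjoint. Indeed, a point $\gamma_s(c,\varphi_t(c))$ of $K_t$ has exactly one nonzero coordinate at level $n-1$, which determines $s$ and $\varphi_t(c)$. Its image under $\pi_1$ is a positive multiple of $c+e_{()}$, which determines $c$. Disjointness of the graphs now determines $t$.

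Hence, for $x\in X$, the set $J=\{t\ne():\pi_{lh(t)}(x)\in K_t\}$ is countable. Suppose that $y\in X$, that $\pi_1(y)=\pi_1(x)$, and that $y\cdot e_t=x\cdot e_t$ for all $t\in J$. If $\pi_n(y)=\pi_n(x)$, then for each $t\notin J$ of length $n$, neither point is in $U_t$, and so $\pi_{n+1}(y)=\pi_{n+1}(x)$. By induction, $y=x$. The range of $\pi_1$ is separable, so countably many continuous linear functionals distinguish $x$ from the rest of $X$. Every point is therefore a $G_\delta$, and by compactness $X$ is first countable. ∎

Say that a function $f$ on $X$ is *settled at* $t\ne()$ if
$$
f(\gamma_u(c,r))=f(\gamma_t(c,0))\qquad\text{whenever } u\supseteq t \text{ and } (c,r)\in P_u\times I .
$$
The next lemma comes from the standard fact that a continuous map from a compact subset of a product into a metric space depends on only countably many coordinates.

**2.3. Lemma.** *If $M$ is metric and $f\in C(X,M)$, then $f$ is settled at all but countably many $t$.*

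**Proof.** The set $\{(x,y)\in X^2:f(x)\ne f(y)\}$ is $\sigma$-compact. It is covered by the open set $\{\pi_1(x)\ne\pi_1(y)\}$ together with the open sets $\{x\cdot e_v\ne y\cdot e_v\}$, so a countable set $J$ of indices $v$ suffices. By (B), $f$ is settled at every $t\ne()$ which is not an initial segment of a member of $J$. ∎

**Proof of Theorem 0.1.** Let $P_{()}$ be a Cantor set in $\mathbb B_0=\mathbb R$. Given the Cantor set $P_s$, let the immediate successors of $s$ be the sequences $sg$ for $g\in\mathcal G(P_s)$, and take $P_{sg}$ and $\varphi_{sg}$ from Lemma 1.1. This is a scheme, because maps with disjoint domains have disjoint graphs. Its space $F$ contains a segment, and is a first countable uniform Eberlein compact by Lemma 2.2.

Let $f\in C(F)$ be nonconstant. If $f$ were constant on each segment, then by induction on the levels it would equal $f(0)$ on $S$, and hence on $F$. So there are $s,c_0,r_0$ with
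$$
f(\gamma_s(c_0,0))\ne f(\gamma_s(c_0,r_0)).
$$
For every $b$ such that $c_0+b$ lies strictly between these two values, the function
$$
g_b(c,r)=f(\gamma_s(c,r))-(c+b)
$$
belongs to $\mathcal G(P_s)$. This gives uncountably many nodes $sg_b$. By Lemma 2.3, $f$ is settled at one of them, say $t=sg_b$. Then for all $u\supseteq t$ and $(c,r)\in P_u\times I$,
$$
f(\gamma_u(c,r))=f(\gamma_t(c,0))=f(\gamma_s(c,\varphi_t(c)))=c+b .
$$

Let $V\subseteq U_t$ be open and nonempty. By (A), $V$ contains a point $\gamma_u(c,r)$ with $u\supseteq t$. Since $P_u$ has no isolated points, $V$ also contains $\gamma_u(c',r)$ for some $c'\ne c$. So $f$ takes the two values $c+b$ and $c'+b$ on $V$. Thus $\Omega_f\cap U_t=\emptyset$, and $f\notin E_0(F)$.

Finally, let $M$ be Hausdorff and $f\in E_0(F,M)$. For each continuous $\psi:f(F)\to\mathbb R$, the function $\psi\circ f$ is in $E_0(F)$, so it is constant. Such $\psi$ separate the points of the compact Hausdorff space $f(F)$, so $f$ is constant. ∎

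## §3. Making $E_0(X)$ Everything.

We now take each $\varphi_t$ to be constant, and recover Theorems 4.1 and 4.2(b) of [2]. The choice of attaching sets in this section follows [2, §4].

Let $\mathcal F$ be the least class of compact metric spaces which contains the spaces with at most one point, and which contains $M$ whenever some continuous $\psi:M\to I$ has all its fibers in $\mathcal F$. This is the class $\mathcal F$ of [2]. Using coordinate projections and induction on $n$, we see that it contains all compact subsets of $\mathbb R^n$.

As in [2], we quote Levshenko's theorem (see [1]): every continuous map from a strongly infinite dimensional compact metric space into $I$ has a strongly infinite dimensional fiber. It follows that no member of $\mathcal F$ is strongly infinite dimensional. In particular, the Hilbert cube $Q$ is not in $\mathcal F$.

**3.1. Theorem.** *There are first countable uniform Eberlein compacta $G$ and $H$ such that:*

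a. *$G$ is nonempty and has no isolated points, and $E_0(G,M)=C(G,M)$ for every metric $M$.*

b. *For compact metric $M$, $E_0(H,M)=C(H,M)$ if and only if $M\in\mathcal F$.*

So equality holds for $H$ whenever $M\subseteq\mathbb R^n$. It fails whenever $M$ contains a copy of $Q$, as every infinite dimensional Banach space does.

Suppose that $P\subseteq\mathbb B_0$ is norm compact and that $\mathcal N$ is a family of nonempty closed subsets of $P$, with $P\in\mathcal N$. Suppose also that every nonempty relatively open subset of a member of $\mathcal N$ contains a member of $\mathcal N$.

Form a scheme on the tree of all finite sequences from $(0,1]$, with $P_{()}=P$ and $\varphi_{s\rho}\equiv\rho$. Let the sets $P_{s\rho}$ list the members of $\mathcal N$ contained in $P_s$, so that each occurs for uncountably many $\rho$ in every open subinterval of $(0,1]$. This can be done by assigning uncountably many cosets of $\mathbb Q$ to each of these at most $\mathfrak c$ sets. Call the space of this scheme $X_{\mathcal N}$.

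**3.2. Lemma.** *Let $M$ be metric. Suppose that every continuous map from any $L\in\mathcal N$ into $M$ is constant on some member of $\mathcal N$ contained in $L$. Then $E_0(X_{\mathcal N},M)=C(X_{\mathcal N},M)$.*

**Proof.** Fix $f\in C(X_{\mathcal N},M)$ and a nonempty open set $V$. Some $\gamma_s^{-1}(V)$ is nonempty, so it contains the product of a member of $\mathcal N$ and an open interval. Hence $K_t\subseteq V$ for uncountably many $t=s\rho$. By Lemma 2.3, fix such a $t$ at which $f$ is settled.

Choose $L\in\mathcal N$ with $L\subseteq P_t$ on which $f(\gamma_t(\cdot,0))$ is constant, and fix $c\in L$. Choose $u=t\rho'$ with $P_u=L$ and with $\rho'$ so small that $\gamma_u(c,0)=\gamma_t(c,\rho')\in V$. Then $\gamma_u(c,r)\in U_u\cap V$ for small $r>0$. By (A) and the choices of $t$ and $L$, the map $f$ is constant on $S\cap U_u$, and hence on $U_u$. So $\Omega_f$ meets $V$. ∎

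Regard $Q$ as a norm compact subset of $\ell^2$. Let $\mathcal N_Q$ be the family of nonempty closed $L\subseteq Q$ in which no point has a closed relative neighborhood belonging to $\mathcal F$. The following lemma and its proof condense [2, Lemmas 4.4–4.6].

**3.3. Lemma.** *Every closed $M\subseteq Q$ with $M\notin\mathcal F$ contains a member of $\mathcal N_Q$.*

**Proof.** By induction on the definition of $\mathcal F$, closed subsets of its members belong to $\mathcal F$. Next, let $Z$ be a closed subset of a compact metric space $N$. Using a map $N\to I$ whose zero set is $Z$, we get:

$(*)$ If $Z$ and all compact subsets of $N\setminus Z$ are in $\mathcal F$, then $N\in\mathcal F$.

In particular, a finite union of closed subsets of $Q$ belonging to $\mathcal F$ is in $\mathcal F$.

Let $L$ be the closed set of those points of $M$ which have no closed neighborhood in $M$ belonging to $\mathcal F$. Every compact subset of $M\setminus L$ is then in $\mathcal F$. By $(*)$, if $N\subseteq M$ is closed and $N\notin\mathcal F$, then $N\cap L\notin\mathcal F$. Taking $N=M$ gives $L\ne\emptyset$. Letting $N$ range over the closed neighborhoods in $M$ of points of $L$ gives $L\in\mathcal N_Q$. ∎

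**Proof of Theorem 3.1.** For (a), let $P$ be a singleton, $\mathcal N=\{P\}$, and $G=X_{\mathcal N}$. Lemma 3.2 applies to every metric $M$. There are no isolated points, since the union of the segments is dense.

For (b), let $P=Q$ and $\mathcal N=\mathcal N_Q$. Each nonempty open subset of $Q$ contains a copy of $Q$, so $Q\in\mathcal N$. By Lemma 3.3, each nonempty relatively open subset of a member of $\mathcal N$ contains a member of $\mathcal N$. So we may form $X=X_{\mathcal N}$. A continuous real function on a member of $\mathcal N$ has a fiber outside $\mathcal F$, so Lemmas 3.3 and 3.2 give $E_0(X)=C(X)$. Let
$$
W=\{x\in X: x\cdot e_t>\tfrac14\text{ for some }t\text{ of length }1\},\qquad H=\overline W .
$$
Both $G$ and $H$ are first countable uniform Eberlein compacta by Lemma 2.2.

We claim that if $M\in\mathcal F$ and $V\subseteq X$ is open and nonempty, then every continuous $f:\overline V\to M$ is constant on a nonempty open subset of $V$. This is trivial if $|M|\le1$. Suppose it holds for all the fibers of some continuous $\psi:M\to I$. Extend $\psi\circ f$ to $X$ by Tietze's theorem. Since $E_0(X)=C(X)$, the extension is constant on a nonempty open $V'\subseteq V$. Then $f$ maps $\overline{V'}$ into one fiber of $\psi$, and the claim follows by induction. Applying it to the open sets $V\subseteq W$ gives $E_0(H,M)=C(H,M)$.

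Now let $M\notin\mathcal F$ be compact metric, and embed $M$ in $Q$. By Lemma 3.3, some $t=(\rho)$ has $P_t\subseteq M$. The sets $U_v$ with $lh(v)=1$ are disjoint by (A). So $x\cdot e_t\in\{0\}\cup[\frac14,\infty)$ for all $x\in W$, and hence for all $x\in H$. Thus $H\cap U_t$ is clopen in $H$.

Since $\pi_1(U_t)\subseteq K_t$, the equation $\pi_1(x)=\rho\,(f(x)+e_{()})$ defines a map $f:H\cap U_t\to P_t$. It is continuous because the weak and norm topologies agree on $P_t$. Extend it by a constant to a member of $C(H,M)$. We have $f(\gamma_u(c,r))=c$ whenever $\gamma_u(c,r)\in H\cap U_t$. No $P_u$ has an isolated point, because singletons are in $\mathcal F$. As in the proof of Theorem 0.1, $\Omega_f$ therefore misses the nonempty open set $W\cap U_t$. So $f\notin E_0(H,M)$. ∎
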